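\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\C}{\mathbb C}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Ksa}{K_{\mathrm{sa}}}

\begin{document}

\title[Orthogonality-preserving additive mappings]{Orthogonality-preserving additive mappings on Hilbert $C^*$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all additive orthogonality-preserving maps $T$ between two Hilbert $C^*$-modules. The algebras of coefficients may differ, and $T$ is not assumed to be a module map, linear, continuous, injective or surjective. In the bidual of the target, these maps are exactly the orthogonal sums of one regular map $T_0$ and of degenerate maps, each attached to a completely prime ideal of the algebra of compact module operators. For linear $T$ one has $\ip{T_0x}{T_0y}=\varphi(\ip xy)$ with a completely positive map $\varphi$, which takes the place of the central multiplier known from the theory of module maps. We also characterize the modules on which all additive orthogonality-preserving maps are regular, and those on which they are all continuous.
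\end{abstract}
\maketitle

A linear map between Hilbert spaces that sends orthogonal vectors to orthogonal vectors multiplies all inner products by one non-negative constant. M.~Frank, A.~S.~Mishchenko and A.~A.~Pavlov found the counterpart of this fact for a full Hilbert module over a $C^*$-algebra $A$, \cite[Thms.~1.3, 1.4]{FMP}. A bounded $A$-linear orthogonality-preserving operator $T$ is an isometry composed with a positive central multiplier $\lambda$ of $A$, so that $\ip{Tx}{Ty}=\lambda^2\ip xy$. The case $K(H)\subseteq A\subseteq B(H)$ is due to D.~Ili\v{s}evi\'c and A.~Turn\v{s}ek, \cite{IT}. C.-W.~Leung, C.-K.~Ng and N.-C.~Wong removed the boundedness assumption, \cite{LNW}. Pairs of bounded module maps were treated by M.~Frank, M.~S.~Moslehian and A.~Zamani, \cite{FMZ}.

These theorems tie $T$ to the action of $A$, although the property under study does not involve that action. A map $T:\M\to\N$ from a Hilbert $A$-module to a Hilbert $B$-module is {\it orthogonality-preserving} if $\ip xy=0$ implies $\ip{Tx}{Ty}=0$. The introduction of \cite{LNW0} asks to what extent a merely linear map of this kind respects inner products, and shows by an example that it may fail to do so completely.

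Several special cases are understood. J.~Schweizer showed that bounded linear orthogonality-preserving maps intertwine actions of the compact module operators, \cite[9.6]{Sch}; see the account in \cite{LNW}. For $\M=C(X)$ and $\N=C(Y)$ the linear maps in question are the separating maps analyzed by K.~Jarosz, \cite{Ja}. L.~G.~Brown and N.-C.~Wong related the discontinuous separating functionals to prime ideals, \cite{BW}. Additive maps between complex inner product spaces were studied by L.~Li, S.~Liu and A.~M.~Peralta, \cite{LLP}.

We solve the problem for all additive maps between arbitrary Hilbert $C^*$-modules. For a linear map the answer reads
\[
 \ip{Tx}{Ty}=\varphi(\ip xy)+\sum_i\ip{T_ix}{T_iy},
\]
where $\varphi$ is completely positive and each $T_i$ annihilates at least one member of every orthogonal pair. Such maps $T_i$ come from completely prime ideals. They cannot be omitted, and infinitely many may be needed.

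The first section contains the classification, Theorems \ref{main} and \ref{blocks}. The known theorem on module maps is recovered there as Corollary \ref{module}. In the second section we find the exact conditions on $\M$ under which the maps $T_i$ disappear and under which continuity is automatic, Theorems \ref{autoreg} and \ref{autocont}.

For the basic theory of $C^*$-algebras and Hilbert $C^*$-modules the reader may consult \cite{Ped,RW}. Beyond it, the proofs of the theorems use the Cohen--Hewitt factorization theorem and a result of E.~Gardella, K.~Kitamura and H.~Thiel on non-closed ideals, \cite{GKT}. Both are stated below.

\section{Orthogonality-preserving additive mappings}

If $x$ and $x'$ are orthogonal vectors of equal length in a Hilbert space, then $x+x'\perp x-x'$. Hence $\|Tx\|=\|Tx'\|$ for every additive orthogonality-preserving $T$. In dimension one a non-zero vector has no such partner, and every additive map preserves orthogonality. A Hilbert $C^*$-module can show both kinds of behaviour at once, and our task is to separate them.

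We use right modules, with inner products linear in the second variable. Throughout, $\M$ is a Hilbert $A$-module and $\N$ is a Hilbert $B$-module. Two vectors $x,x'\in\M$ are {\it twins} if $\ip x{x'}=0$ and $\ip xx=\ip{x'}{x'}$.

Let $K=K(\M)$ be the $C^*$-algebra generated by the operators $\theta_{x,y}:z\mapsto x\ip yz$. Let $\Ksa$ be its self-adjoint part, and put $R=K+\C\,{\rm id}_\M$. For a closed submodule $X$, the closed span $K_X$ of $\{\theta_{x,y}:x,y\in X\}$ is a hereditary subalgebra of $K$, which restriction identifies with $K(X)$. If $a\in K_+$ and $X=\overline{a\M}$, then $a\in K_X$. By \cite[Prop.~2.31]{RW}, applied to $\overline{xA}$, every $x\in\M$ factors as
\begin{equation}\label{fact}
 x=y\ip yy=a_xy,\qquad y\in\overline{xA},\qquad a_x=\theta_{y,y}=\theta_{x,x}^{1/3}.
\end{equation}
Here $\|y\|=\|x\|^{1/3}$ and $\|a_x\|=\|x\|^{2/3}$. We use the Cohen--Hewitt theorem in the following form. If $Z$ is a left Banach module over a $C^*$-algebra $D$, then $DZ$ is a closed subspace, and every null sequence in $DZ$ can be written as $(dz_n)$ with $d\in D$ and $z_n\to0$.

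\begin{example}\label{ex1}
The identity map from the Hilbert $M_n(\C)$-module $M_n(\C)$ to the Hilbert space of Hilbert--Schmidt matrices preserves orthogonality. It transforms inner products by the trace. The map $f\mapsto{\rm Re}\,f$ on $C[0,1]$ preserves orthogonality and is only real-linear. Finally, let $\M$ be the dual of a Hilbert space, viewed as a module over the compact operators on that space. No two non-zero vectors of $\M$ are orthogonal, so every additive map on $\M$ preserves orthogonality, cf.~\cite{LNW0}.
\end{example}

As in \cite{FMP}, we need the self-dual extension of a module to the bidual of its algebra of coefficients, due to W.~L.~Paschke, \cite{Pa}. We use its spatial form, cf.~\cite{Ri}. Let $B$ act on $G$ in its universal representation, so that $B^{**}=B''$. The commutant $B'$ acts on $G$ and on the Hilbert space $H=\N\otimes_BG$. Let $\N^{**}$ be the space of bounded operators $G\to H$ that intertwine these actions. It is a Hilbert $B^{**}$-module with $\ip\xi\eta=\xi^*\eta$, and it contains $\N$ via $\xi g=\xi\otimes g$. The von Neumann algebra $W$ of all operators on $H$ commuting with $B'$ acts on $\N^{**}$ from the left. For $\mathcal S\subseteq\N^{**}$ we write $[\mathcal S]\in W$ for the projection onto the closed span of $\mathcal SG$.

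We say that $T:\M\to\N^{**}$ is the {\it orthogonal sum} $\bigoplus_jT_j$ of maps $T_j:\M\to\N^{**}$ if the projections $Q_j=[T_j\M]$ are mutually orthogonal and $(Tx)g=\sum_j(T_jx)g$ for all $x\in\M$, $g\in G$. In that case $T_j=Q_jT$, so the summands of a linear map are linear. Moreover,
\begin{equation}\label{sum}
 \ip{Tx}{Ty}=\sum_j\ip{T_jx}{T_jy}
\end{equation}
in the $w^*$-topology. An additive map $T:\M\to\N^{**}$ will be called
\begin{itemize}
\item {\it regular} if $\ip{T(hx)}{Ty}=\ip{Tx}{T(hy)}$ for all $h\in\Ksa$, $x,y\in\M$;
\item {\it degenerate} if $\ip xy=0$ implies $Tx=0$ or $Ty=0$;
\item {\it reduced} if there is no $w\in W$ for which $wT$ is non-zero and degenerate.
\end{itemize}

\begin{example}\label{ex2}
Let $\M=A=C[0,1]$ and $\N=B=C[-1,1]$. Fix a free ultrafilter on $\mathbb N$, and let $\fp$ be the prime ideal of all $f\in A$ for which $\{n:f(1/n)=0\}$ belongs to it. Put $\iota(t)=t$. Choose a linear functional $\ell$ that vanishes on $\fp+\C1$ and has $\ell(\iota)=1$. Define
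\[
 Tf(t)=f(t)\quad(t\ge0),\qquad Tf(t)=f(0)+t\,\ell(f)\quad(t<0).
\]
The characteristic functions of $[0,1]$ and $[-1,0)$ cut $T$ into a regular and a degenerate summand. The map $T$ itself is not degenerate. It is not regular either, since $\ip{T\iota}{T\iota}\ne\ip{T1}{T(\iota^2)}$. As $T1=1$ and $[-1,1]$ is connected, $T$ has no non-trivial orthogonal decomposition into maps with values in $\N$. So the passage to $\N^{**}$ is necessary.
\end{example}

\begin{theorem}\label{main}
Let $\M$ and $\N$ be Hilbert modules over arbitrary $C^*$-algebras $A$ and $B$. An additive map $T$ from $\M$ to $\N$, or to $\N^{**}$, preserves orthogonality if and only if
\[
 T=T_0\oplus\bigoplus_{i\in\Gamma}T_i
\]
with a regular map $T_0$ and a possibly empty family of degenerate maps $T_i$. Either one of the following can be required in addition.
\begin{itemize}
\item[(a)] For every sequence $(x_n)$ of mutually orthogonal vectors, $Tx_n=T_0x_n$ for all but finitely many $n$.
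\item[(b)] $T_0$ is reduced.
\end{itemize}
Under {\rm(b)} the map $T_0$ is uniquely determined by $T$.
\end{theorem}

The second theorem describes the summands. Ideals are two-sided and need not be closed. For an ideal $I$ of $K$, the set $I\M$ consists of the finite sums of vectors $kx$ with $k\in I$, $x\in\M$. An ideal $\fp\subseteq K$ is {\it completely prime} if $kl\in\fp$ implies $k\in\fp$ or $l\in\fp$; we allow $\fp=K$. Let $\mathfrak c$ be the closed ideal generated by the commutators of $K$.

Let $A_0$ be the linear span of all $\ip xy$, without closure. A linear map $\varphi:A_0\to B^{**}$ is {\it completely positive} if it sends every matrix over $A_0$ that is positive in $M_n(A)$ to a positive matrix. The formula $\ip{x\otimes b}{y\otimes c}=b^*\varphi(\ip xy)c$ then gives, after separation and completion, a Hilbert $B^{**}$-module $\M\otimes_\varphi B^{**}$. We put $\Lambda_\varphi x=x\otimes1$.

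\begin{theorem}\label{blocks}
Let $T:\M\to\N^{**}$ be additive.
\begin{itemize}
\item[(i)] $T$ is degenerate if and only if it vanishes on $\fp\M$ for a completely prime ideal $\fp$ of $K$.
\item[(ii)] $T$ is linear and regular if and only if $T=V\Lambda_\varphi$ for a completely positive map $\varphi:A_0\to B^{**}$ and a module map $V:\M\otimes_\varphi B^{**}\to\N^{**}$ that preserves inner products. In this case
\[
 \ip{Tx}{Ty}=\varphi(\ip xy)\qquad(x,y\in\M).
\]
\item[(iii)] A regular $T$ is real-linear. It is an orthogonal sum $T_+\oplus T_-\oplus T_{\rm ab}$ of regular maps, where $T_+$ is linear, $T_-$ is conjugate-linear, and $T_{\rm ab}$ vanishes on $\mathfrak c\M$.
\end{itemize}
\end{theorem}

The formula $T=V\Lambda_\varphi$ generalizes the formula $T=\lambda V$ of \cite{FMP}. It also describes $T_-$, after passing to the complex conjugates of $\M$ and $A$. The summand $T_{\rm ab}$ can occur only if $K$ has characters, and the map $f\mapsto{\rm Re}\,f$ is of this type. For linear functionals on commutative $C^*$-algebras, part (i) goes back to \cite{BW}.

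We prepare the proofs with some ideal theory. By \cite[Thm.~A, Cor.~B]{GKT}, {\it an ideal $I$ of a $C^*$-algebra is semiprime if and only if $I=I^2$. Such an ideal is the linear span of its positive part, is hereditary, and contains all roots of its positive elements.} It follows that sums and intersections of semiprime ideals are semiprime, and that $I\cap J=IJ$ for any two of them. An ideal generated by a set of positive elements that is closed under square roots is semiprime. This applies to the ideal $I_X$ generated by $K_X$, and to the ideal $\fn$ generated by
\[
 \{|m|^t:\ m\in K,\ m^2=0,\ t>0\}.
\]
Since $R$ is spanned by its unitaries, $I_X\M$ is the algebraic sum of the submodules $uX$ with $u\in R$ unitary.

\begin{lemma}\label{ideals}
Let $I,J$ be semiprime ideals of $K$.
\begin{itemize}
\item[(a)] If $a\in I_+$ and $b\in J_+$, then $a-(a-b)_+=b-(a-b)_-\in I\cap J$.
\item[(b)] Let $S$ be an additive orthogonality-preserving map that vanishes on $(I\cap J)\M$. Then $S(I\M)\perp S(J\M)$. If $S$ is degenerate, it vanishes on $I\M$ or on $J\M$.
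\item[(c)] If $X\perp Y$ are closed submodules, then $I_X\cap I_Y\subseteq\fn$.
\item[(d)] $\fn\M$ is the linear span of the vectors that have a twin.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $d=(a-b)_+$ we have $d^3=d(a-b)d\le dad\in I$, so $d\in I$. In the same way $(a-b)_-\in J$.

(b) The groups $I\M$ and $J\M$ are generated by vectors $ax$ and $by$ with $a\in I_+$, $b\in J_+$. By (a), $S(ax)$ and $S(by)$ are the images of the orthogonal vectors $(a-b)_+x$ and $(a-b)_-y$. Both claims follow.

(c) The ideal $I_XI_Y$ is generated by the elements $krl$ with $k\in K_X$, $r\in R$, $l\in K_Y$. Their squares vanish because $lk=0$. Every square-zero element $m$, with polar decomposition $v|m|$, lies in $\fn$, because $m=(v|m|^{1/2})|m|^{1/2}$ and $v|m|^{1/2}\in K$.

(d) If $m=v|m|$ has square zero, then $|m|v=0$, so $|m|^ty$ and $v|m|^ty$ are twins. Unitaries of $R$ and scalars preserve twins. This gives one inclusion. Conversely, let $x,x'$ be twins. Then $m=\theta_{x',x}$ satisfies $m^2=0$ and $|m|=\theta_{x,x}$. Thus $a_x\in\fn$ and $x\in\fn\M$.
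\end{proof}

For an additive map $T$ we abbreviate $\beta(x,y)=\ip{Tx}{Ty}$. Adapting a notion of Gardella and Thiel, \cite{GT}, we call an adjointable operator $k$ on $\M$ {\it transferable} if $\beta(kx,y)=\beta(x,k^*y)$ for all $x,y$. The transferable operators form a $*$-subring that contains the rational scalars.

\begin{lemma}\label{pi}
Let $T$ be additive. Let $\M_0\subseteq\M$ be a $K$-invariant subspace such that $\beta(hx,y)=\beta(x,hy)$ for $h\in\Ksa$, $x\in\M$, $y\in\M_0$. Put $P=[T\M_0]$. Then for each $h\in\Ksa$ there is a self-adjoint $\pi(h)\in PWP$ with $\|\pi(h)\|\le\|h\|$ and
\[
 PT(hx)=\pi(h)Tx\qquad(x\in\M).
\]
In particular, $PT$ is regular.
\end{lemma}

\begin{proof}
Let $r>\|h\|$ be rational and $s=(r^2-h^2)^{1/2}\in r+\Ksa$. For $y,y'\in\M_0$ we have $\beta(hy,hy')+\beta(sy,sy')=r^2\beta(y,y')$. Therefore
\[
 \Big\|\sum_jT(hy_j)g_j\Big\|\le r\Big\|\sum_j(Ty_j)g_j\Big\|\qquad(y_j\in\M_0,\ g_j\in G).
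\]
So $(Ty)g\mapsto T(hy)g$ defines an operator $\pi(h)$ of norm at most $\|h\|$ on $PH$. We extend it by zero on $(1-P)H$. It is self-adjoint and commutes with $B'$. The hypothesis says that $T(hx)-\pi(h)Tx$ is orthogonal to $T\M_0$, which is the required identity.
\end{proof}

The next lemma is a form of the zero-product principle for continuous bilinear maps on $C^*$-algebras, cf.~\cite{ABEV}.

\begin{lemma}\label{crit}
An additive map $T$ is regular if and only if it preserves orthogonality and $k\mapsto T(kx)$ is continuous on $K$ for every $x$. Regular maps are real-linear.
\end{lemma}

\begin{proof}
Let $T$ be regular, and write $x=a_xy$ as in \eqref{fact}. If $x\perp z$, then $a_xz=0$ and $\beta(x,z)=\beta(y,a_xz)=0$. Lemma \ref{pi} with $\M_0=\M$ gives $\|T(hx)\|\le\|h\|\|Tx\|$ for $h\in\Ksa$. Continuity on $K$ follows from $(h+ih')x=hx+h'(ix)$. In particular the additive function $t\mapsto T(tx)=T(ta_xy)$ is continuous on $\mathbb R$, so $T$ is real-linear.

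For the converse fix $h\in\Ksa$ and $n\ge1$. Put $e_j=f_j(h)$, where $f_j(t)=\max(0,1-|nt-j|)$ and $j\in\mathbb Z$. Then $\sum e_j=1$, $\sum je_j=nh$, and $e_je_l=0$ for $|j-l|\ge2$. For $r\in\mathbb Z/3\mathbb Z$ let $E_r=\sum_{j\equiv r}e_j$. Since $T$ preserves orthogonality,
\begin{align*}
 n\big(\beta(hx,y)-\beta(x,hy)\big)&=\sum_{j,l}(j-l)\beta(e_jx,e_ly)\\
 &=\sum_r\big(\beta(E_{r+1}x,E_ry)-\beta(E_rx,E_{r+1}y)\big).
\end{align*}
Here $E_1,E_2$ are contractions in $K$ and $E_0=1-E_1-E_2$. So the right side is bounded independently of $n$, and $\beta(hx,y)=\beta(x,hy)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blocks}]
(i) If $x\perp y$, then $a_xa_y=0$. So for a completely prime $\fp$ one of $x,y$ lies in $\fp\M$. This proves sufficiency.

Let $T$ be degenerate. If $x,x'$ are twins, then one of $Tx,Tx'$ is zero, and so is one of $Tx\pm Tx'$. Hence $Tx=0$, and $T$ vanishes on $\fn\M$. Let $\fp\supseteq\fn$ be the sum of all semiprime ideals $I$ with $T(I\M)=0$. Given $h\in\Ksa$, apply Lemma \ref{ideals}(b),(c) with $X=\overline{h_+\M}$ and $Y=\overline{h_-\M}$. It shows that $h_+\in\fp$ or $h_-\in\fp$.

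Now let $kl\in\fp$, and put $a=k^*k$, $b=ll^*$. Then $ab$ and $ba$ lie in $\fp$. If $(a-b)_+\in\fp$, then
\[
 a^3\le aba+a(a-b)_+a\in\fp .
\]
So $|k|^{1/2}\in\fp$, and therefore $k\in\fp$. If $(a-b)_-\in\fp$, we obtain $l\in\fp$ in the same way.

(ii) A map $V\Lambda_\varphi$ is clearly linear and regular. Let $T$ be linear and regular. Then all of $K$ is transferable. Since $K(\M^n)=M_n(K)$, the coordinatewise extension of $T$ to $\M^n$ is regular and so preserves orthogonality. This means that $\sum\ip{x_j}{y_j}=0$ implies $\sum\beta(x_j,y_j)=0$. Hence $\varphi(\ip xy)=\beta(x,y)$ defines a linear map on $A_0$.

Let $a\in A_0$ be positive. Replacing $\M$ by some $\M^n$, we may assume $a=\ip xy$. With $v=x+y$ and $u=x-y$ we have $4a=\ip vv-\ip uu$. So we must show $\beta(u,u)\le\beta(v,v)$. As $\ip uu\le\ip vv$, there is a contractive module map $w$ from $X=\overline{vA}$ to $\M$ with $wv=u$. Write $v=bz$ with $b\in(K_X)_+$. For $\varepsilon>0$ put $k=wb(b+\varepsilon)^{-1}$. This contraction belongs to $K$, because $w\theta_{p,q}=\theta_{wp,q}$ for $p,q\in X$. With $v_\varepsilon=v+\varepsilon z$ and $s=(1-k^*k)^{1/2}$ we have $u=kv_\varepsilon$ and
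\[
 \beta(v_\varepsilon,v_\varepsilon)-\beta(u,u)=\beta(sv_\varepsilon,sv_\varepsilon)\ge0 .
\]
Letting $\varepsilon\to0$ shows that $\varphi$ is positive.

The rows of length $m$ over $\M$ form a Hilbert $M_m(A)$-module. Its inner products span $M_m(A_0)$, and its compact operators are those of $K$, acting entrywise. The entrywise extension of $T$ is regular, so the argument just given proves complete positivity. Finally, put $V(x\otimes b)=(Tx)b$.

(iii) Let $D$ be the set of $k\in K$ for which both $k$ and $ik$ are transferable. By Lemma \ref{crit} it is a closed complex subspace. It is invariant under multiplication by $\Ksa$ on both sides, so it is an ideal. It contains $[h,h']$ for $h,h'\in\Ksa$, since $i[h,h']$ is self-adjoint. Thus $\mathfrak c\subseteq D$. For $y=ky'$ with $k\in\mathfrak c$ we obtain
\[
 \beta(ix,y)=\beta(ik^*x,y')=-\beta(x,iy)\qquad(x\in\M).
\]
Let $P=[T(\mathfrak c\M)]$. By this identity, $(Ty)g\mapsto T(iy)g$ for $y\in\mathfrak c\M$ defines a unitary $J$ of $PWP$ with $J^*=-J$, and $PT(ix)=JTx$ for all $x$. The projections $P_\pm=\frac12(P\mp iJ)$ satisfy $P_\pm J=\pm iP_\pm$. They commute with the operators $\pi(h)$ given by Lemma \ref{pi} for $\M_0=\M$, because $P$ and $J$ do. So $T_\pm=P_\pm T$ and $T_{\rm ab}=(1-P)T$ are regular and have the stated properties.
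\end{proof}

Two more lemmas are needed for Theorem \ref{main}. The first produces the regular summand and the second the degenerate ones. We say that $T$ is regular on a closed submodule $X$ if $T|_X$ is regular with respect to $K(X)=K_X$.

\begin{lemma}\label{local}
Let $T$ be additive and orthogonality-preserving.
\begin{itemize}
\item[(a)] Let $m,p,q$ be adjointable operators on $\M$ such that $p,q$ are self-adjoint, $pm=m=mq$ and $pq=0$. Then $m$ is transferable.
\item[(b)] If $x,x'$ are twins, then $T$ is regular on $\overline{xA}\oplus\overline{x'A}$.
\item[(c)] Let $T$ be regular on $X$, and let $a\in(K_X)_+$, $\varepsilon>0$ and $y\in(a-\varepsilon)_+\M$. Then $\beta(hx,y)=\beta(x,hy)$ for all $h\in\Ksa$ and all $x\in\M$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $m^2=0$ and $(p-m)(m+q)=0$. Therefore
\[
 px-m^*x\perp my+qy,\qquad px\perp qy,\qquad m^*x\perp my .
\]
These relations give $\beta(px,my)=\beta(m^*x,qy)$. Since also $(1-p)x\perp my$ and $m^*x\perp(1-q)y$, we conclude that $\beta(x,my)=\beta(m^*x,y)$.

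(b) Apply (a) to the restriction of $T$ to the direct sum, with the coordinate projections as $p$ and $q$ in either order. All off-diagonal adjointable operators turn out to be transferable. The two summands are unitarily equivalent by $xa\mapsto x'a$. So every operator in a diagonal corner is a product of two off-diagonal ones.

(c) By functional calculus in $a$, choose $e_1,\dots,e_5\in(K_X)_+$ with $e_1y=y$ and $e_{j+1}e_j=e_j$. If $g\in K_X$ is self-adjoint and $e_5g=g$, then for all $x,z\in\M$
\[
 \beta(gx,z)=\beta(ge_5x,e_5z)=\beta(e_5x,ge_5z)=\beta(x,gz).
\]
The outer equalities hold by orthogonality and the middle one by regularity on $X$. Thus $e_1$ and $e_4he_4$ are transferable. So is $m=(1-e_4)he_1$, by (a) with $p=1-e_3$ and $q=e_2$. Hence $he_1=(e_4he_4)e_1+m$ is transferable, and
\[
 \beta(x,hy)=\beta(x,he_1y)=\beta(e_1hx,y)=\beta(hx,e_1y)=\beta(hx,y).\qedhere
\]
\end{proof}

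Call an additive orthogonality-preserving map $S$ {\it singular} if it has the following two properties. It vanishes on $\fn\M$, and for every sequence $(X_n)$ of mutually orthogonal closed submodules it vanishes on $I_{X_n}\M$ for all but finitely many $n$.

\begin{lemma}\label{sing}
{\rm(a)} Every additive orthogonality-preserving map $T$ is the orthogonal sum of a reduced orthogonality-preserving map and of degenerate maps, all of the form $QT$ with projections $Q\le[T\M]$.

{\rm(b)} A map that is singular and reduced is zero.
\end{lemma}

\begin{proof}
(a) Take a maximal family of mutually orthogonal projections $Q_i\le[T\M]$ in $W$ such that each $Q_iT$ is non-zero and degenerate. Put $E=[T\M]-\sum Q_i$. By \eqref{sum}, $ET$ preserves orthogonality. Suppose that $wET$ is non-zero and degenerate. Let $Q\le E$ be the projection onto $\ker(wE)^\perp$. Then $QT$ and $wET$ vanish at the same vectors, which contradicts maximality.

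(b) Let $S\ne0$ be singular. Call a closed submodule $X$ {\it large} if $S(I_X\M)\ne0$. The module $\M$ is large. If every large submodule contained two orthogonal large ones, repeated splitting would give an infinite orthogonal sequence of large submodules. So there is a large $X$ that contains no such pair. Put $Q=[S(I_X\M)]$. Then $QS\ne0$, and we show that $QS$ is degenerate.

Let $y\perp z$, and put $Y=\overline{yA}$, $Z=\overline{zA}$. Suppose that $S$ vanishes neither on $(I_X\cap I_Y)\M$ nor on $(I_X\cap I_Z)\M$. The ideal $I_X\cap I_Y=I_XI_YI_X$ is generated by $K_X\cap I_Y$, and this algebra is spanned by its positive elements. The same holds for $Z$. Hence there are
\[
 b\in(K_X\cap I_Y)_+,\quad c\in(K_X\cap I_Z)_+,\quad r,r'\in R,\quad v,v'\in\M
\]
with $S(rbv)\ne0$ and $S(r'cv')\ne0$. By Lemma \ref{ideals}(a),(c), we have $b\equiv(b-c)_+$ and $c\equiv(b-c)_-$ modulo $\fn$. Therefore
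\[
 S(r(b-c)_+v)\ne0,\qquad S(r'(b-c)_-v')\ne0 .
\]
So $\overline{(b-c)_+\M}$ and $\overline{(b-c)_-\M}$ are orthogonal large submodules of $X$, a contradiction.

We may thus assume that $S$ vanishes on $(I_X\cap I_Y)\M$. Lemma \ref{ideals}(b) gives $Sy\perp S(I_X\M)$, that is, $QSy=0$. Hence $S$ is not reduced.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Sufficiency follows from \eqref{sum} and Lemma \ref{crit}. Let $T$ be additive and orthogonality-preserving.

{\it Step 1: the regular summand.} Call a closed submodule $X$ {\it good} if $T$ is regular on $uX$ for every unitary $u\in R$. Let $\M_0$ be the algebraic sum of the subspaces $(a-\varepsilon)_+\M$, where $\varepsilon>0$ and $a\in(K_X)_+$ for some good $X$. Unitaries of $R$ permute these subspaces, so $\M_0$ is $R$-invariant. Put $P=[T\M_0]$. By Lemmas \ref{local}(c) and \ref{pi}, the map $PT$ is regular. By \eqref{sum}, the map $S=(1-P)T$ preserves orthogonality.

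Let $X$ be good, and write $x\in X$ as $a_xy$. By Lemma \ref{crit} for $T|_X$, we have $T((a_x-\varepsilon)_+y)\to Tx$ as $\varepsilon\to0$. Hence $Sx=0$. As every $uX$ is good too, $S$ vanishes on $I_X\M$. Unitaries preserve twins, so the submodules in Lemma \ref{local}(b) are good. Thus $S$ vanishes on $\fn\M$. Now Lemma \ref{ideals}(b),(c) yields
\begin{equation}\label{perp}
 S(I_X\M)\perp S(I_Y\M)\quad\text{for all closed submodules }X\perp Y.
\end{equation}

{\it Step 2: all but finitely many members of an orthogonal sequence of closed submodules are good.} We use a gliding hump argument, as in \cite{Ja}. Suppose that $X_1,X_2,\dots$ are mutually orthogonal and that $T$ is not regular on $u_nX_n$, with unitaries $u_n\in R$. Since $PT$ is regular, $S$ is not regular on $u_nX_n$. By Lemma \ref{crit} it is discontinuous there. Being additive, it is unbounded on every ball about zero in $u_nX_n$. Choose $x_n\in X_n$ with $\|x_n\|\le8^{-n}$ and $\|S(u_nx_n)\|\ge n$. Write $x_n=a_ny_n$ as in \eqref{fact}, and put
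\[
 k=\sum_nu_na_n\in K,\qquad y=\sum_ny_n\in\M .
\]
Then $ky_n=u_nx_n\in I_{X_n}\M$, while $k(y-y_n)\in I_{X_n^\perp}\M$. By \eqref{perp}, $\|S(ky)\|\ge\|S(u_nx_n)\|\ge n$ for every $n$. This is impossible.

{\it Step 3: existence.} By Steps 1 and 2, $S$ is singular. Decompose $S$ by Lemma \ref{sing}(a). The reduced summand vanishes wherever $S$ does, so it is singular and therefore zero. Thus $T$ is the orthogonal sum of $T_0=PT$ and of degenerate maps. Property (a) follows from Step 2 with $X_n=\overline{x_nA}$.

In particular, every reduced orthogonality-preserving map is regular. So Lemma \ref{sing}(a), applied to $T$ itself, gives a decomposition with property (b).

{\it Step 4: uniqueness.} Let now $T=T_0\oplus\bigoplus T_i$ be any decomposition with property (b), and put $E=[T_0\M]$. Let $Q\in W$ be a projection such that $QT$ is degenerate. We claim that $QE=0$.

By Lemma \ref{pi}, $T_0(hx)=\pi(h)T_0x$ for $h\in\Ksa$. If $\fp$ is completely prime, then $(1-[T_0(\fp\M)])T_0$ is degenerate and hence zero. So the ranges of the $\pi(a)$, $a\in\fp_+$, span a dense subspace of $EH$. Taking products, we see that $[T_0(I\M)]=E$ for every finite intersection $I$ of completely prime ideals. Let $(e_\alpha)$ be an approximate unit of $\overline I$ consisting of positive contractions in $I$. By Lemma \ref{crit}, $\pi(e_\alpha)T_0x\to T_0x$ for $x\in I\M$. Hence $\pi(e_\alpha)\to E$ strongly.

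Let $\fp$ and $\fp_i$ be the ideals given by Theorem \ref{blocks}(i) for $QT$ and $T_i$. For a finite set $F\subseteq\Gamma$ take
\[
 I=\fp\cap\bigcap_{i\in F}\fp_i,\qquad S_F=\bigoplus_{i\in\Gamma\setminus F}T_i .
\]
Let $X$ be good, and write $x\in X$ as $b^2y$ with $b\in(K_X)_+$ and $y\in X$. The elements $h_\alpha=be_\alpha b$ lie in $I\cap K_X$. Therefore
\[
 0=QT(h_\alpha y)=QT_0(h_\alpha y)+QS_F(h_\alpha y).
\]
For $g\in G$ we have $T_0(h_\alpha y)g=\pi(b)\pi(e_\alpha)T_0(by)g\to(T_0x)g$. The map $S_F$ preserves orthogonality and equals $T$ followed by a projection. By Lemma \ref{crit} it is regular on $X$. So Lemma \ref{pi} gives $\|S_F(h_\alpha y)g\|\le\|b\|^2\|(S_Fy)g\|$. We conclude that
\[
 \|Q(T_0x)g\|\le\|b\|^2\|(S_Fy)g\| .
\]
The right side tends to zero as $F$ increases. Thus $QT_0$ vanishes on all good submodules, and $QP'=0$ for $P'=[T_0\M_0]$.

By Lemma \ref{pi} the map $P'T_0$ is regular, so $(1-P')T_0$ preserves orthogonality. As in Step 1, this map vanishes on all good submodules. Hence it is singular. It is also reduced, so it is zero. This gives $P'=E$ and proves the claim.

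Let $T=T_0'\oplus\bigoplus T_j'$ be a second decomposition with property (b), and put $E'=[T_0'\M]$. The claim applies to each $Q=[T_j'\M]$. It yields $T_0=ET=ET_0'$. By symmetry $T_0'=E'T_0$. So $\|(T_0'x)g\|\le\|E(T_0'x)g\|$ for all $x$ and $g$, which forces $T_0'=ET_0'=T_0$.
\end{proof}

Property (a) might suggest that finitely many degenerate summands suffice. This fails already for linear maps from a commutative $C^*$-algebra to a Hilbert space. The example uses a pseudo-finite sequence of prime ideals, an idea of H.~L.~Pham, \cite{Ph}.

\begin{example}\label{cube}
Let $\M=A=C([0,1]^{\mathbb N})$, with coordinate functions $t_n$. Let $J$ be the ideal of functions that vanish on a face $\{t_j=0\text{ for }j\in F\}$ for some finite $F$. Let $J_n\subseteq J$ consist of those for which $F$ can be chosen with $n\notin F$. Take a prime ideal $\fq$ minimal over $J$.

If $t_n^kg\in J_n$, then $g\in J_n$ by continuity. So $J_n$ misses the multiplicative set $\{t_n^kg:k\ge0,\ g\notin\fq\}$. Hence there is a prime ideal $\fp_n$ with $J_n\subseteq\fp_n\subseteq\fq$ and $t_n\in\fq\setminus\fp_n$. For $f\in\fq$, minimality gives $g\notin\fq$ and $k\ge1$ with $gf^k\in J$. Then $gf^k\in J_n$, and so $f\in\fp_n$, for all but finitely many $n$.

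Fix a linear complement $Z$ of $\fq$ in $A$. Choose linear functionals $\ell_n$ that vanish on $Z+\fp_n$ and have $\ell_n(t_n)=1$. Then $Tf=(\ell_n(f))_n$ is finitely supported for each $f$, and $T:A\to\ell^2$ preserves orthogonality.

Suppose that $T=T_0\oplus T_1\oplus\dots\oplus T_m$ as in Theorem \ref{main}. The functions
\[
 u_n=\Big(t_n-\sum_{j\le m+1,\ j\ne n}t_j\Big)_+\qquad(1\le n\le m+1)
\]
are mutually orthogonal. A degenerate map is non-zero on at most one $\overline{u_nA}$, so $T=T_0$ on some $\overline{u_nA}$. We have $\ell_n(u_n)=1$, since $u_n-t_n\in J_n$. On the other hand, $(u_n^{1/2}-\varepsilon)_+$ lies in $\fp_n$ for every $\varepsilon>0$, because it annihilates $(\varepsilon^2-t_n)_+\in\varepsilon^2+J$. Lemma \ref{crit} for $T_0$ now gives the contradiction
\[
 \ell_n(u_n)=\lim_{\varepsilon\to0}\ell_n\big((u_n^{1/2}-\varepsilon)_+u_n^{1/2}\big)=0 .
\]
\end{example}

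We next recover the theorem on module maps, in the form proved by Leung, Ng and Wong, \cite{LNW}.

\begin{corollary}\label{module}
Let $B=A$, let $\M$ be full, and let $T:\M\to\N$ be an orthogonality-preserving $A$-linear map. Then $T$ is bounded, and there is a positive $\lambda\in Z(M(A))$ with $\ip{Tx}{Ty}=\lambda^2\ip xy$. So $Tx=V(x\lambda)$ for an isometric module map $V:\overline{\M\lambda}\to\N$.
\end{corollary}

\begin{proof}
Let $x\in\M$ and $b=\ip xx^{1/2}$. The rule $ba\mapsto xa$ gives a unitary $U:\overline{bA}\to\overline{xA}$. By factorization over $\overline{bAb}$, a null sequence in $\overline{xA}$ has the form $U(d)c_n$ with $c_n\to0$ in $A$. So $T$ is continuous on $\overline{xA}$, and hence regular there. Thus all singly generated closed submodules are good, and $S=0$ in Step 1 above. Theorem \ref{blocks}(ii) gives a positive map $\varphi:A_0\to A$, which is an $A$-bimodule map because $T$ is $A$-linear.

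For $y=z\ip zz$, the value $\beta(x,y)=\ip xz\varphi(\ip zz)$ depends continuously on $x$. So $T$ has closed graph and is bounded. From $\ip x{y\varphi(a)}=\beta(x,ya)$ and fullness we get $\|\varphi(a)\|\le\|T\|^2\|a\|$. Hence $\varphi$ extends to a positive bimodule map on $A$. Such a map is the multiplication by a positive central multiplier $\lambda^2$.
\end{proof}

\begin{remark}
One cannot always take $V$ to be an isometry defined on all of $\M$. An example with $\N\ne\M$ is given in \cite{LNW}. For $\N=\M$ take $A=\ell^\infty$, $\M=A\oplus c_0\oplus c_0\oplus\cdots$, $\lambda=(1/n)_n$ and
\[
 T(a,b_1,b_2,\dots)=(0,a\lambda,b_1\lambda,\dots).
\]
If $Tx=(Vx)\mu$ with $\mu\in A$ and a module isometry $V$ of $\M$, then $|\mu|=\lambda$. The second entry of $V(1,0,\dots)$ is then the unimodular sequence $\lambda/\mu$, which is not in $c_0$. So \cite[Problem 1.5]{FMP} has a negative answer. Since $\ell^\infty$ has polar decompositions, the last assertion of \cite[Thm.~1.3]{FMP} also needs a further hypothesis.
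\end{remark}

\section{Regular and continuous mappings}

We now identify the modules on which only regular maps occur. The condition is the module analogue of having dimension at least two.

\begin{theorem}\label{autoreg}
For a Hilbert $A$-module $\M$ the following conditions are equivalent:
\begin{itemize}
\item[(i)] $\M$ is the linear span of the vectors that have a twin;
\item[(ii)] every additive orthogonality-preserving map from $\M$ to any Hilbert $C^*$-module $\N$ is the orthogonal sum of a linear and a conjugate-linear regular map, both with values in $\N$;
\item[(iii)] every such map is regular;
\item[(iv)] every such map is real-linear.
\end{itemize}
If they hold, a linear map $T:\M\to\N$ preserves orthogonality if and only if $\ip{Tx}{Ty}=\varphi(\ip xy)$ for a completely positive map $\varphi:A_0\to B$.
\end{theorem}

\begin{proof}
Condition (i) says that $\M=\fn\M$. Degenerate maps vanish on $\fn\M$, so under (i) every additive orthogonality-preserving $T$ is regular by Theorem \ref{main}. Since $K/\mathfrak c$ is commutative, we have $\fn\subseteq\mathfrak c$, and so $T_{\rm ab}=0$. It follows that $T_\pm x=\frac12(Tx\mp iT(ix))\in\N$. This proves (ii), and the last assertion follows from Theorem \ref{blocks}(ii). The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) follow from \eqref{sum} and Lemma \ref{crit}.

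Suppose that (i) fails, and take $x\notin\fn\M$. Then $a_x\notin\fn$. By Zorn's lemma there is an ideal $\fp$ that is maximal among the semiprime ideals containing $\fn$ but not $a_x$. We have $x\notin\fp\M$, since otherwise $a_x^3=\theta_{x,x}\in\fp$. Let $y\perp z$, and put $Y=\overline{yA}$, $Z=\overline{zA}$. If neither $y$ nor $z$ were in $\fp\M$, maximality and Lemma \ref{ideals}(c) would give
\[
 a_x\in(\fp+I_Y)\cap(\fp+I_Z)=(\fp+I_Y)(\fp+I_Z)\subseteq\fp .
\]
So every additive map vanishing on $\fp\M$ preserves orthogonality. Take a linear functional that vanishes on $\fp\M$ but not at $x$. Compose it with an additive map $\C\to\C$ that is not real-linear. The result violates (iv).
\end{proof}

\begin{example}
Condition (i) holds if the algebra $L$ of adjointable operators on $\M$ has no characters. Indeed, for each irreducible representation $\rho$ of $L$ there are then $h=h^*$ and $k$ in $L$ with $\rho(h_+kh_-)\ne0$. As $L$ is unital, the square-zero elements generate it algebraically as an ideal. If $m^2=0$, then $my$ and $|m|y$ are twins. The span of the vectors with a twin is $L$-invariant, so it is all of $\M$. This covers every module $X\oplus X$, the standard module $\ell_2(A)$, and $\M=A$ for unital $A$ without characters.

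Condition (i) implies $\mathfrak c=K$, so $K$ has no characters. The converse is false. L.~Robert and M.~R{\o}rdam constructed simple unital infinite-dimensional $C^*$-algebras $A_n$ whose Cuntz semigroups contain no $s_1,\dots,s_n$ with $2s_j\le[1]\le s_1+\dots+s_n$ for all $j$, \cite{RR}. Let $\M=A$ be their $c_0$-sum, so that $K=A$ has no characters. Suppose that $(n^{-1}1_{A_n})_n$ were a finite sum $\sum_{j\le N}r_j|m_j|^{t_j}y_j$ with $m_j^2=0$. For $n\ge N$, the Cuntz classes of the $n$-th entries of the $|m_j|$ would contradict the choice of $A_n$. Hence $\M\ne\fn\M$.
\end{example}

\begin{theorem}\label{autocont}
For a Hilbert $A$-module $\M$ the following conditions are equivalent:
\begin{itemize}
\item[(i)] every additive orthogonality-preserving map from $\M$ to any Hilbert $C^*$-module is continuous;
\item[(ii)] $\M$ is the linear span of the vectors that have a twin, and $\M/I\M$ is finite-dimensional for every closed ideal $I$ of finite codimension in $K$.
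\end{itemize}
\end{theorem}

\begin{proof}
Assume (ii), and let $T$ be additive and orthogonality-preserving. By Theorem \ref{autoreg} it is regular and real-linear. Let $I$ be the set of all $k\in K$ for which $x\mapsto T(kx)$ is continuous. This is a complex subspace and a right ideal. It is a left ideal, because $T(hkx)=\pi(h)T(kx)$ for $h\in\Ksa$. It is closed by Lemma \ref{crit} and the Banach--Steinhaus theorem.

Suppose that $K/I$ is infinite-dimensional. Then it contains a self-adjoint element with infinite spectrum. Functional calculus in a self-adjoint lift gives positive elements $a_n\in K\setminus I$ with $a_na_m=0$ for $n\ne m$. The map $T$ is discontinuous on each $\overline{a_n\M}$. Choose $x_n\in\overline{a_n\M}$ with $\|x_n\|\le2^{-n}$ and $\|Tx_n\|\ge n$, and put $x=\sum x_n$. Since $x_n\perp x-x_n$, we get $\|Tx\|\ge n$ for all $n$, which is impossible.

So $I$ has finite codimension. Every null sequence in $I\M$ has the form $(ky_n)$ with $k\in I$ and $y_n\to0$. Hence $T$ is continuous on the closed subspace $I\M$. This subspace has finite codimension and $T$ is real-linear, so $T$ is continuous.

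Now assume (i). Continuous additive maps are real-linear, so Theorem \ref{autoreg} gives the first part of (ii). Suppose that $K/I$ is finite-dimensional and that $Z=\M/I\M$ is not. The space $Z$ is a unital Banach module over $K/I$. So $K/I$ has a matrix summand $M_n(\C)$, with matrix units $e_{jl}$, for which $e_{11}Z$ is infinite-dimensional. Let $\rho:K\to M_n(\C)$ be the corresponding representation. Take a discontinuous linear functional $\ell$ on $e_{11}Z$, and put
\[
 Tx=\big(\ell(e_{1j}(x+I\M))\big)_{j=1}^n\in\C^n .
\]
Then $T(kx)=\rho(k)Tx$, so $T$ is regular and preserves orthogonality. It is discontinuous, which contradicts (i).
\end{proof}

\begin{remark}
Condition (ii) holds for $\M=\ell_2(A)$ with arbitrary $A$, since $K$ is then stable. It also holds for $\M=A$ if $A$ is unital and has no characters. On these modules, additivity and preservation of orthogonality alone imply continuity.
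\end{remark}

\begin{thebibliography}{99}

\bibitem{ABEV} J.~Alaminos, M.~Bre\v{s}ar, J.~Extremera, A.~R.~Villena, Maps preserving zero products, {\it Studia Math.} {\bf 193} (2009), 131--159.

\bibitem{BW} L.~G.~Brown, N.-C.~Wong, Unbounded disjointness preserving linear functionals, {\it Monatsh. Math.} {\bf 141} (2004), 21--32.

\bibitem{FMP} M.~Frank, A.~S.~Mishchenko, A.~A.~Pavlov, Orthogonality-preserving, $C^*$-conformal and conformal module mappings on Hilbert $C^*$-modules, {\it J. Funct. Anal.} {\bf 260} (2011), 327--339. Numbering as in arXiv:0907.2983.

\bibitem{FMZ} M.~Frank, M.~S.~Moslehian, A.~Zamani, Orthogonality preserving property for pairs of operators on Hilbert $C^*$-modules, {\it Aequationes Math.} {\bf 95} (2021); arXiv:1711.04724.

\bibitem{GKT} E.~Gardella, K.~Kitamura, H.~Thiel, Semiprime ideals in $C^*$-algebras, arXiv:2311.17480.

\bibitem{GT} E.~Gardella, H.~Thiel, Zero-product balanced algebras, {\it Linear Algebra Appl.} {\bf 670} (2023); arXiv:2210.07891.

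\bibitem{IT} D.~Ili\v{s}evi\'c, A.~Turn\v{s}ek, Approximately orthogonality preserving mappings on $C^*$-modules, {\it J. Math. Anal. Appl.} {\bf 341} (2008), 298--308.

\bibitem{Ja} K.~Jarosz, Automatic continuity of separating linear isomorphisms, {\it Canad. Math. Bull.} {\bf 33} (1990), 139--144.

\bibitem{LNW0} C.-W.~Leung, C.-K.~Ng, N.-C.~Wong, Linear orthogonality preservers of Hilbert $C^*$-modules over $C^*$-algebras with real rank zero, {\it Proc. Amer. Math. Soc.} {\bf 140} (2012); arXiv:0910.2335.

\bibitem{LNW} C.-W.~Leung, C.-K.~Ng, N.-C.~Wong, Linear orthogonality preservers of Hilbert $C^*$-modules, {\it J. Operator Theory} {\bf 71} (2014); arXiv:1007.4489.

\bibitem{LLP} L.~Li, S.~Liu, A.~M.~Peralta, Additive mappings preserving orthogonality between complex inner product spaces, {\it Linear Algebra Appl.} (2025).

\bibitem{Pa} W.~L.~Paschke, Inner product modules over $B^*$-algebras, {\it Trans. Amer. Math. Soc.} {\bf 182} (1973), 443--468.

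\bibitem{Ped} G.~K.~Pedersen, {\it $C^*$-Algebras and Their Automorphism Groups}, Academic Press, 1979.

\bibitem{Ph} H.~L.~Pham, The kernels of radical homomorphisms and intersections of prime ideals, {\it Trans. Amer. Math. Soc.} {\bf 360} (2008), 1057--1088.

\bibitem{RW} I.~Raeburn, D.~P.~Williams, {\it Morita Equivalence and Continuous-Trace $C^*$-Algebras}, Amer. Math. Soc., 1998.

\bibitem{Ri} M.~A.~Rieffel, Morita equivalence for $C^*$-algebras and $W^*$-algebras, {\it J. Pure Appl. Algebra} {\bf 5} (1974), 51--96.

\bibitem{RR} L.~Robert, M.~R{\o}rdam, Divisibility properties for $C^*$-algebras, {\it Proc. London Math. Soc.} {\bf 106} (2013), 1330--1370.

\bibitem{Sch} J.~Schweizer, {\it Interplay between Noncommutative Topology and Operators on $C^*$-Algebras}, thesis, Universit\"at T\"ubingen, 1996.

\end{thebibliography}

\end{document}
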